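# The Duality Group Of The Donagi–Witten Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the electric-magnetic duality group of the $N=2$ $SU(n)$ gauge theory with a massive adjoint hypermultiplet, for all $n\ge3$ and every coupling. Besides the evident invariants it preserves exactly one more, a quadratic refinement of the Dirac pairing that involves the flavor charge. We find all charges that become massless, and show that adjoining $S$-duality gives the full paramodular group. It follows that for $n\ge5$ no family of curves of genus $n-1$ describes the model. We also show that the proposed action of $SL(2,\mathbf Z)$ on the cusps of the $SU(3)$ theory does not exist, and find the group that replaces it.

## 1. Introduction

The charges of an $N=2$ gauge theory form a local system on its Coulomb branch, away from the discriminant where charged particles become massless. The monodromy group of this local system is the low energy duality group. It decides which charges can become massless, which lattices of line operators are consistent, and which families of Riemann surfaces can encode the solution.

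For $SU(2)$ this group is known from the work of Seiberg and Witten [1]. Donagi and Witten [2] solved the $SU(n)$ theory with a massive adjoint hypermultiplet by a curve of genus $n$. The curve was put in closed form in [3] and later derived from instanton counting [4]. The central conclusion of [2] is that the model has an $S$-duality group $SL(2,\mathbf Z)$, which permutes the massive phases through its action on 't Hooft's group $\mathbf Z_n\times\mathbf Z_n$. This leaves open how $S$-duality and the monodromies at fixed coupling act on the charges themselves. To our knowledge that has been settled only for $n=2$.

In this paper we settle it for every $n\geq 3$, taking the curve of [2] as given. Let $H$ be the lattice of electric, magnetic and flavor charges of the $U(n)$ theory, and $\Lambda$ the lattice of electric and magnetic charges of $SU(n)$. We construct a function $q:H\to\mathbf Z_2$ refining the Dirac pairing, and prove the following at every coupling $\tau$.

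**(A)** *The monodromy group consists of all automorphisms of $H$ that preserve the Dirac pairing and $q$, and fix the flavor charge and the charges of the central $U(1)$. The charges that become massless at generic points of the discriminant are exactly the $SU(n)$ charges that have $q=1$ and pair to $1$ with some other $SU(n)$ charge.*

**(B)** *When $\tau$ is allowed to vary, the monodromy on $\Lambda$ is the whole paramodular group $Sp(\Lambda)$. The monodromy at fixed $\tau$ is the kernel of $Sp(\Lambda)\to SL(2,\mathbf Z_n)$.*

Thus the action on $\mathbf Z_n\times \mathbf Z_n$ is all that distinguishes an $S$-duality from a closed path in the Coulomb branch, as far as $\Lambda$ is concerned.

The introduction of [2] asks which models can be described by hyperelliptic curves, or by curves at all. The duality group gives an answer for curves whose genus equals the rank.

**(C)** *For $n\ge5$, no family of curves of genus $n-1$ over the Coulomb branch has Jacobians isogenous to the abelian varieties of the model. For $n=4$, no hyperelliptic family of genus three does.*

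So for $n\ge 5$ the curve of [2] has the smallest possible genus. We do not exclude hyperelliptic curves of higher genus, or families defined only on a finite cover of the Coulomb branch.

Finally, section 3.5 of [2] argues that $SL(2,\mathbf Z)$ permutes the eight cusps of the $SU(3)$ theory as it permutes the points of order three on an elliptic curve. This needs correction.

**(D)** *Two of the cusps collide at $\tau=e^{2\pi i/3}$ and are exchanged around that point. The group permuting the cusps is $\mathbf Z_2\wr{\rm Alt}_4$, of order $192$. For every $n\ge3$, there is a coupling at which the curve of a massive phase has tangent branches.*

Section two defines the lattices and $q$. Section three proves (A) and (B), and section four proves (C). Section five proves (D) and needs only section 2.1.

Monodromies of the pure gauge theory were studied in [5]. The closest earlier result to (A) is Baraglia's computation [6] for Hitchin systems on curves of genus at least two, which uses Janssen's vanishing lattices [7]. It does not cover a marked elliptic curve. Our use of transvections follows that tradition. The line lattices that appear in section four are those of [8,9]. For the massless $N=4$ theory, Moscrop [10] found that many global forms have no curve of minimal genus. What (C) adds is the massive theory, all isogenies of the family, and all couplings. Branch points in the $\tau$ plane like the one in (D) were found for vacua of other gauge groups in [11].

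## 2. Curves And Charges

### 2.1. The Curve

Let $E=\mathbf C/\Gamma$ with $\Gamma=\mathbf Z+\tau\mathbf Z$. We write it as $y^2=x^3+fx+g$, where $x=\wp(z)$ and $y=-\wp'(z)/2$, and we set the bare mass to one. The curve of [2] is $F(t,x,y)=0$. Put
$$k=t-\zeta(z),\qquad p(k)=k^n+A_2k^{n-2}+\dots+A_n .$$
In the form given by D'Hoker and Phong [3], up to a triangular redefinition of the $A_j$,
$$F=\Theta_p/\sigma(z),\qquad \Theta_p(z,k)=p(k+\partial_z)\,\sigma(z).\tag{2.1}$$
For $p=k,\ k^2,\ k^3$ this gives $F=t,\ \ t^2-x,\ \ t^3-3xt+2y$.

The equation $\Theta_p=0$ defines a curve in the surface $S$ obtained from the $(z,k)$ plane by the identifications $(z,k)\sim(z+\omega,k-\eta(\omega))$. Here $\omega\in\Gamma$, and $\eta(\omega)$ is the quasi-period of $\zeta$.

We use the following facts from [2] (see also [12]). Adding one smooth point $P_\infty$ gives an irreducible curve $C$ of arithmetic genus $n$, with a map $\pi:C\to E$ of degree $n$. The differential $t\,dz$ has residue $1-n$ at $P_\infty$ and residue $1$ at the other $n-1$ points over $z=0$. For smooth $C$, the physics is governed by the complement $\mathcal A$ of $E$ in the Jacobian of $C$.

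A shift of $k$ is an automorphism of $S$. Allowing a term $k^{n-1}$ in $p$ therefore only multiplies the Coulomb branch by $\mathbf C$.

### 2.2. The Charge Lattice

Let $C$ be smooth and let $C^*=C\setminus\pi^{-1}(0)$. The small loops around the poles of residue $1$ all have the same period. We define $H$ to be $H_1(C^*,\mathbf Z)$ with these loops identified, and call their common class $\phi$. This is the unit of flavor charge, and $H/\mathbf Z\phi=H_1(C,\mathbf Z)$.

When poles collide on a smooth curve, the local monodromy only braids poles of equal residue, and it acts trivially on $H$. So $H$ is a local system on the complement of the discriminant. Let $G$ be its monodromy group at fixed $\tau$.

The intersection pairing $\langle\ ,\ \rangle$ is the Dirac pairing. Taking preimages of loops in $E\setminus\{0\}$ gives a map $\pi^*:\Gamma\to H$, whose image consists of the charges of the central $U(1)$. The $SU(n)$ charges are
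$$\widehat\Lambda=\ker(\pi_*:H\to\Gamma),\qquad \Lambda=\widehat\Lambda/\mathbf Z\phi ,$$
with and without flavor. In the unimodular lattice $H_1(C)$, the sublattice $\Lambda$ is the orthogonal complement of $\pi^*\Gamma$.

### 2.3. A Quadratic Refinement

The residue of $dz\wedge dk/F$ along $C$ is
$$\xi=\sigma(z)\,dz/\partial_k\Theta_p .$$
It has no zeros on $C^*$, and it has simple zeros at the $n-1$ poles of residue $1$ when these are distinct. For a simple closed curve $c\subset C^*$, let ${\rm ind}(c)$ be the winding number of $\xi(\dot c)$ around zero. By Johnson's construction [13], the rule $q(c)=1+{\rm ind}(c)$ mod $2$ defines a function on $H_1(C^*)$ with
$$q(v+w)=q(v)+q(w)+\langle v,w\rangle \pmod 2 .$$
(The role of such refinements for BPS states is explained in [14].)

A loop around a simple zero has index $2$. So $q$ descends to $H$, and $q(\phi)=1$. Near a node $XY=\varepsilon$ away from $z=0$, the form $\xi$ is a unit times $dX/X$. So *a vanishing cycle has $q=1$*.

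Let $G_{\max}$ be the group of automorphisms of $H$ that preserve $\langle\ ,\ \rangle$ and $q$, and fix $\phi$ and $\pi^*\Gamma$ pointwise. All these structures are defined globally on the family, so $G\subset G_{\max}$. We must prove the opposite inclusion.

## 3. The Duality Group

### 3.1. Widely Separated Eigenvalues

Divide the roots $a_1,\dots,a_n$ of $p$ into bounded clusters whose mutual distances tend to infinity. For a cluster centered at $k_0$, write $p(k)=p_1(k-k_0)\rho(k)$. The polynomial $\rho(k+k_0)/\rho(k_0)$ tends to $1$, and $\Theta_p$ is linear in $p$. Hence
$$\Theta_p(z,k+k_0)/\rho(k_0)\to\Theta_{p_1}(z,k)\tag{3.1}$$
uniformly on compact sets, with all derivatives.

Suppose the curves of the clusters are smooth. Then $C$ contains a slightly deformed copy of each, with a small disc around its point at infinity removed. The copies are disjoint and their genera add up to $n$. So $C$ is smooth, the rest of it is a sphere with holes, and $H$ is generated by $\phi$ and the cycles on the copies.

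When every cluster is a single root, the copies are $n$ sheets $t\approx a_i$ over the complement of a small disc in $E$. Write $\gamma\otimes\epsilon_i$ for the lift of $\gamma\in\Gamma$ to the $i$th sheet. Then
$$H=(\Gamma\otimes\mathbf Z^n)\oplus\mathbf Z\phi,\qquad \pi^*\gamma=\gamma\otimes\textstyle\sum_i\epsilon_i,\qquad \Lambda=\Gamma\otimes Q,\tag{3.2}$$
where $Q$ is the root lattice of $SU(n)$. The pairing is the product of the intersection form of $E$ and the standard form on $\mathbf Z^n$. In particular $\Lambda^*/\Lambda=\Gamma/n\Gamma$, which is 't Hooft's $\mathbf Z_n\times\mathbf Z_n$.

A braid of the $a_i$, scaled to large size, permutes the sheets and fixes $\phi$. So *$G$ contains the Weyl group $S_n$*.

### 3.2. An Unbroken $SU(2)$

Now let one cluster have $p_1=k^2+u$, the others being single roots. Its curve is $t^2=x-u$. This has one node when $u$ is a root $e_j$ of the cubic, and is otherwise smooth. By (3.1) and the Morse lemma, $C$ acquires a node at a value of $u$ near each $e_j$. The genus count shows that it has no other singularity there. The monodromy around this point is, up to inversion,
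$$T_v(c)=c+\langle c,v\rangle v ,$$
where $v=v_j$ is the vanishing cycle.

To find $v_j$, start at large $u$. Join $u$ to $e_1,e_2,e_3$ by three arcs in the $x$ plane meeting only at $u$. Outside a neighborhood of infinity, take them to be the images of the segments from $0$ to $\frac12,\frac\tau2,\frac{1+\tau}2$ in $E$. The preimage of the $j$th arc in $C$ is the circle $v_j$. It runs along one sheet and returns along the other, so
$$v_j=\gamma_j\otimes(\epsilon_1-\epsilon_2)+m_j\phi ,\tag{3.3}$$
with $m_j\in\mathbf Z$ and $\gamma_j=\pm1,\ \pm\tau,\ \pm(1+\tau)$.

The complement of the arcs in the $x$ sphere is a disc. Its preimage in the $SU(2)$ curve consists of two discs, each containing one pole of $t\,dz$. They are distinguished by the sign of $ty/x^2$ at infinity. Crossing an arc reverses this sign, so the boundary of either disc traverses every edge of $v_1\cup v_2\cup v_3$ once. The involution $(t,y)\to(-t,-y)$ preserves each disc and rotates each circle by half a turn, so the edges of each circle are oriented coherently. With suitable orientations, then, $v_1+v_2+v_3=\phi$, and
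$$m_1+m_2+m_3=1.\tag{3.4}$$

Conjugating by $S_n$, we conclude that *$G$ contains $T_v$ for $v=\gamma_j\otimes\alpha+m_j\phi$, for each $j$ and every root $\alpha$*.

### 3.3. Generating The Group

Let $K\subset Sp(\Lambda)$ be the subgroup acting trivially on $\Lambda^*/\Lambda$. An element of $G_{\max}$ fixes $\pi^*\Gamma$, so it moves each vector of $H_1(C)$ by an element of $\Lambda$. The orthogonal projection of $H_1(C)$ is $\Lambda^*$. Hence $G_{\max}$ acts on $\Lambda$ through $K$. We first show that the image $\overline G$ of $G$ is all of $K$.

For orthogonal $v,w$, set $R_{v,w}(c)=c+\langle c,v\rangle w+\langle c,w\rangle v$. If $w$ and $w'$ are both orthogonal to $v$, then
$$T_{v+w}=T_vT_wR_{v,w},\qquad R_{v,w}R_{v,w'}=R_{v,w+w'}\,T_v^{\langle w',w\rangle}.\tag{3.5}$$

*Elementary Transformations*

For fixed $\gamma$ the $T_{\gamma\otimes\alpha}$ commute, and multiplying them amounts to adding the tensors $\alpha\otimes\alpha$. These tensors generate all integral symmetric tensors on $Q$, because the basis $\epsilon_i-\epsilon_n$ consists of roots whose differences are roots. So $\overline G$ contains $T_v$ and $R_{v,w}$ whenever $v,w$ both lie in $\gamma_1\otimes Q$, or both lie in $\gamma_2\otimes Q$.

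The Cartan matrix has elementary divisors $1,\dots,1,n$. We can therefore choose bases $\lambda_i$ of $\gamma_1\otimes Q$ and $\mu_i$ of $\gamma_2\otimes Q$ such that
$$\Lambda=U_1\oplus\dots\oplus U_{n-1},\qquad U_i=\mathbf Z\lambda_i+\mathbf Z\mu_i ,$$
is an orthogonal sum. Here $\langle\lambda_i,\mu_i\rangle$ equals $1$ for $i\le n-2$ and $n$ for $i=n-1$. Put $\Lambda_i=U_i\oplus\dots\oplus U_{n-1}$.

Let $i\le n-2$. Then $T_{\lambda_i}$ and $T_{\mu_i}$ generate $SL(U_i)$. Conjugating by this group and using (3.5), we find that $\overline G$ contains $R_{\lambda_i,w}$ and $R_{\mu_i,w}$ for every $w\in\Lambda_{i+1}$.

*Transitivity*

Call $v\in\Lambda_i$ unimodular if $\langle v,\Lambda_i\rangle=\mathbf Z$. The transformations just found take any such $v$ to $\lambda_i$, as follows.

Using $SL(U_i)$, arrange that $v=m\lambda_i+w$ with $w\in\Lambda_{i+1}$. Choose $w'\in\Lambda_{i+1}$ so that $d=\langle w,w'\rangle$ generates $\langle w,\Lambda_{i+1}\rangle$. Then $m$ and $d$ are coprime, and $R_{\mu_i,w'}v$ has component $m\lambda_i+d\mu_i$ in $U_i$. So $SL(U_i)$ takes this vector to the form $\lambda_i+w''$. Finally $R_{\mu_i,-w''}$ takes it to $\lambda_i$.

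Any $v'\in\Lambda_i$ with $\langle\lambda_i,v'\rangle=1$ has the form $\mu_i+m\lambda_i+w$. The element $T_{\lambda_i}^mR_{\lambda_i,w}$ takes it to $\mu_i$ and fixes $\lambda_i$.

Applying this for $i=1,\dots,n-2$, we can multiply any element of $K$ by an element of $\overline G$ so that it fixes $U_1,\dots,U_{n-2}$. What remains is a matrix in $SL(U_{n-1})$ congruent to $1$ modulo $n$.

*The Last Plane*

We claim that $T_v\in\overline G$ for every $v\in\Lambda$. By conjugation we may assume $v=m\lambda_1+w$ with $w\in\Lambda_2$. Since $\lambda_1+w$ is unimodular, $T_{\lambda_1+w}\in\overline G$. Then (3.5) gives $T_w\in \overline G$, and hence $T_v\in\overline G$.

Now we use a theorem of Mennicke [15]: *for $r\ge2$, the level $N$ congruence subgroup of $Sp(2r,\mathbf Z)$ is generated by the $N$th powers of transvections.* Apply it to the unimodular lattice $L_0=\Lambda+\mathbf Z\,\mu_{n-1}/n$, of rank $2n-2\geq4$. For $v\in L_0$ we have $T_v^{n^2}=T_{nv}\in\overline G$. So $\overline G$ contains the level $n^2$ subgroup of $Sp(L_0)$. In particular it contains the matrices in $SL(U_{n-1})$ congruent to $1$ modulo $n^3$.

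On $U_{n-1}$, the transvections along $\lambda_{n-1}$, $\mu_{n-1}$ and their sum have the form $1+nN$, with three nilpotent matrices $N$ that span the traceless integer matrices. A matrix $1+n^jX$ of determinant one, with $j\geq1$, has ${\rm tr}\,X\equiv0$ modulo $n$. Multiplying by powers of the three transvections therefore makes it congruent to $1$ modulo $n^{j+1}$. Doing this for $j=1,2$ proves that $\overline G=K$.

*Flavor*

An element of $G_{\max}$ that acts trivially on $\Lambda$ acts trivially on $H_1(C)$. It therefore has the form
$$\Phi_v(c)=c+\langle c,v\rangle\phi,\qquad v\in H_1(C).$$
Fixing $\pi^*\Gamma$ requires $v\in\Lambda$. Preserving $q$ requires $\langle c,v\rangle$ to be even for all $c$, so $v\in2\Lambda$.

The $v$ with $\Phi_v\in G$ form a $K$-invariant subgroup $M$. For $w=\gamma_j\otimes\alpha$, section 3.2 applied to $\pm\alpha$ shows that $G$ contains
$$T_{w+m_j\phi}\,T_{w-m_j\phi}^{-1}=\Phi_{2m_jw}.$$
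For $n\ge3$ the vector $w$ is unimodular, and its $K$-orbit spans $\Lambda$. So $M\supset2m_j\Lambda$ for each $j$, and (3.4) gives $M=2\Lambda$. We have proved
$$G=G_{\max},\qquad 1\to2\Lambda\to G\to K\to1.\tag{3.6}$$

### 3.4. The Massless Charges

Let $\mathcal V$ be the set of $v\in\widehat\Lambda$ with $\langle v,\widehat\Lambda\rangle=\mathbf Z$ and $q(v)=1$. The group $K$ is transitive on the images of these vectors in $\Lambda$. Two of them with the same image differ by an even multiple of $\phi$, so they are related by some $\Phi_{2w}$. Thus $\mathcal V$ is a single $G$-orbit, and it contains the vanishing cycles (3.3).

There are no other generic vanishing cycles, because *the discriminant is irreducible*. To see this, allow all monic $p$ and fix a point of $S$, which we shift to $k=0$. For the monomial $k^j$, the values of $\Theta,\partial_z\Theta,\partial_k\Theta$ at this point form the column
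$$(\sigma^{(j)},\ \sigma^{(j+1)},\ j\sigma^{(j-1)}).$$
The determinant of the columns $j=0,1,2$ is $\sigma^3\wp'$. It vanishes only at the three nonzero half-periods, and only to first order. It is a Wronskian, and its derivative is the determinant of the columns $j=0,1,3$.

For $n\ge4$, the pairs consisting of a curve and a singular point on it therefore form an affine bundle over $S$. For $n=3$ there is exactly one curve singular at each point not over these half-periods, and none at the remaining points. In both cases the space of pairs is irreducible, and so is the discriminant.

The generic singular curve is thus one-nodal, as in section 3.2, and all its vanishing cycles are conjugate up to sign. This completes the proof of (A).

### 3.5. $S$-Duality

Let $\widetilde G$ be the monodromy group when the lattice $\Gamma$ varies as well as $p$. It preserves the pairing, $q$, $\phi$ and the sublattice $\pi^*\Gamma$.

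Carry $\Gamma$ around a loop representing $s\in SL(2,\mathbf Z)$, keeping the $a_i$ widely separated. The sheets follow $E$, so the monodromy on (3.2) is $s\otimes1$. An element of $\widetilde G$ acting trivially on $\pi^*\Gamma$ lies in $G_{\max}=G$. Hence
$$\widetilde G=G\rtimes SL(2,\mathbf Z).$$

Any element of $Sp(\Lambda)$ preserves the skew pairing on $\Lambda^*/\Lambda$, so it acts there through $SL(2,\mathbf Z_n)$. That action is matched by some $s\otimes1$, and the remaining factor lies in $K$. This proves (B).

## 4. Other Curves For The Same Model

### 4.1. Global Forms

Let $L\subset\Lambda\otimes\mathbf Q$ be a $K$-invariant lattice, rescaled so that $\langle L,\Lambda\rangle=\mathbf Z$. The ideal $\langle L,v\rangle$ is the same for all unimodular $v$. These vectors span $\Lambda$, so that ideal is $\mathbf Z$. Since $T_vc-c=\langle c,v\rangle v$, it follows that $v\in L$. Therefore
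$$\Lambda\subset L\subset\Lambda^* .$$

An endomorphism commuting with a nontrivial power of every $T_v$ is a scalar. So any invariant polarization is a multiple of the Dirac pairing. Since $U_1$ is an orthogonal summand of $L$, a principal polarization must be the Dirac pairing itself. Then $L/\Lambda$ has order $n$.

Thus *the principally polarized families isogenous to $\mathcal A$ correspond to the subgroups of order $n$ in $\mathbf Z_n\times\mathbf Z_n$*. They are the global forms of [8,9], and there are no others.

### 4.2. Curves Of Genus $n-1$

Suppose $X$ is a family of smooth curves of genus $r=n-1$ over a Zariski open part of the Coulomb branch, and that each Jacobian is isogenous to the corresponding $\mathcal A$.

There are only countably many linear maps $H_1(X,\mathbf Q)\to\Lambda\otimes\mathbf Q$. So one isomorphism respects the complex structures on an open set, and hence under all continuations. Continuation around a loop changes it by a rational endomorphism of $\mathcal A$ that persists under deformation.

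Monodromy acts on such endomorphisms preserving a lattice and the positive definite Rosati form, so it acts through a finite group. They therefore commute with powers of all the $T_v$, and are scalars. Comparing determinants, the isomorphism changes only by a sign. Consequently $H_1(X,\mathbf Z)$ is one of the principal lattices $L$ of section 4.1.

*The Case $n=4$*

A hyperelliptic curve of genus three has a unique vanishing even theta characteristic. This would give a $K$-invariant quadratic refinement on $L/2L$. Invariance under $T_v$, for unimodular $v$, forces such a refinement to equal $1$ on $v$. That is impossible for the three mutually orthogonal vectors $\lambda_1$, $\lambda_2$, $\lambda_1+\lambda_2$.

*The Case $n\geq5$*

Let $\mathcal J$ be the closure of the set of Jacobians in the Siegel space of $L$. It is an analytic subset whose points are products of Jacobians. By assumption it contains the period matrices of $\mathcal A$, and hence their limits.

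The holomorphic differentials on $C$ are $\Theta_h\,dz/\partial_k\Theta_p$, for polynomials $h$ of degree less than $n$. In the limit of section 3.1, take for each cluster $h=h_1(k-k_0)\rho(k)$ with $\deg h_1<\deg p_1$. By the estimate that gave (3.1), these tend to the holomorphic differentials of that cluster on its own copy, and to zero on the other copies. So the period matrix of $C$ tends to the direct sum of those of the clusters.

Take one $SU(2)$ cluster, associated with a root $\alpha$. In an orthonormal basis of $Q\otimes\mathbf R$, the limiting period matrix of $\mathcal A$ is
$$\tau\cdot{\bf 1}+\delta(u)\,\alpha\otimes\alpha .\tag{4.1}$$
The function $\delta(u)$ is not constant, since the $SU(2)$ monodromy is infinite. By analyticity, $\mathcal J$ contains (4.1) for all small $\delta$. So $\mathcal J$ contains $\Omega_0=\tau\cdot\mathbf 1$, and a curve through $\Omega_0$ in each direction $\alpha\otimes\alpha$.

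The group $S_n$ acts on the principally polarized variety at $\Omega_0$, and acts on its tangent space by the reflection representation. It permutes the indecomposable factors, of which there are fewer than $n$. For $n\ge5$ the alternating group must then preserve each factor. But it acts irreducibly on the tangent space, so there is only one factor. Thus $\Omega_0$ is the Jacobian of a smooth curve.

This curve is not hyperelliptic, for otherwise $S_n$ would embed in $PGL(2,\mathbf C)$. By the global and local Torelli theorems [16], $\mathcal J$ is a manifold of dimension $3r-3$ near $\Omega_0$. Its tangent space contains the $r(r+1)/2$ linearly independent tensors $\alpha\otimes\alpha$. Therefore
$$r(r+1)/2\le3r-3 ,$$
which fails for $r\ge4$. This proves (C).

The thresholds cannot be lowered. The argument on endomorphisms shows that the very general $\mathcal A$ is simple. A simple principally polarized variety of dimension at most three is a Jacobian [17], and in dimension two it is hyperelliptic.

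## 5. Analysis Of Cusps And Massive Phases

### 5.1. Cusps For $n=3$

Put $A_2=3a$ and $A_3=2b$. Away from $z=0$, the equations $F=\partial_tF=0$ give $x=t^2+a$ and $y=t^3-b$. The equation of $E$ then becomes the polynomial used in [2]:
$$h(t)=3at^4+2bt^3+(3a^2+f)t^2+a^3+fa+g-b^2=0 .$$

The order of a root of $h$ is the intersection number of $F=0$ and $\partial_tF=0$. A cusp makes this number at least three. For $t\ne0$ we have $\partial_t^2F\neq0$, and a root of order $j$ corresponds to the local form $\tilde t^{\,2}=\tilde z^{\,j}$. A root of order three or more at $t=0$ would make $E$ singular. So the cusps away from $z=0$ are the nonzero triple roots of $h$.

Such a root is a nonzero double root of $h'/t$. This requires
$$a\ne0,\qquad 3b^2=8a(3a^2+f),\qquad t=-b/4a .$$
Substituting in $h=0$, and writing $X=-A_2$, we get
$$3X^4+6fX^2+12gX-f^2=0,\qquad A_3^2=-\tfrac{32}{27}\,X(X^2+3f).\tag{5.1}$$

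The first equation is the division polynomial of order three. So *at a cusp, $-A_2$ is the $x$ coordinate of a point of order three on $E$*. This explains the correspondence between pairs of cusps and subgroups of order three noticed in [2].

As a check, take the weak coupling values $f=-\frac13$, $g=-\frac2{27}$, for which the $A_2$ of [2] is ours plus one. Equation (5.1) reproduces their points $(0,0)$ and $(\frac43,\pm\frac{16i}{27})$.

It remains to look over $z=0$, where $\Theta_p=3k^2+A_2$. A singularity there requires $A_2=A_3=0$. Using $\sigma=z+fz^5/60+gz^7/210+\dots$, we then have
$$\Theta_p=3k^2+fz^2+fkz^3+gz^4+k^3z+\dots .$$
This is a node if $f\neq0$ and a tacnode if $f=0$. It lies at $t=\infty$, where the analysis of singularities at $A_3=0$ in [2] does not see it.

A root of the quartic in (5.1) can satisfy $X(X^2+3f)=0$ only if $f(4f^3+27g^2)=0$. So for $f\ne0$ there are exactly eight cusps. As $f\to0$, six of them remain distinct, while the other two have
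$$X\approx\frac{f^2}{12g},\qquad A_3^2\approx-\frac{8f^3}{27g}.$$
These two merge in the tacnode.

The modular form $f$ has a simple zero at $\tau=e^{2\pi i/3}$. A small loop around this point therefore exchanges the two cusps and fixes the other six. Parallel transport of cusps in the upper half plane depends on the path, so it does not define an action of $SL(2,\mathbf Z)$.

The group generated by transport and $S$-duality preserves the four pairs $A_3\to-A_3$. By (5.1) it permutes them as $PSL(2,\mathbf Z_3)={\rm Alt}_4$. It contains the exchange within one pair, and hence within each pair. So it is $\mathbf Z_2\wr{\rm Alt}_4$. This group is transitive, so the conclusion of [2] that all eight cusps describe the same critical point still holds.

### 5.2. Massive Phases For General $n$

The tacnode just found lowers the genus of $C$ to one, so it belongs to a massive phase. Such tangencies occur for every $n\ge3$.

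According to [2], a massive phase is given by a sublattice $\Gamma'\subset\Gamma$ of index $n$, and $C$ is the image of $\mathbf C/\Gamma'$. For any lattice, extend $\eta$ real-linearly and let $Z(z)=\zeta(z)-\eta(z)$. This function is odd and periodic, with $\partial Z/\partial\bar z=-\pi/{\rm area}$. Therefore
$$t=Z_\Gamma(z)-nZ_{\Gamma'}(z)$$
is meromorphic on $\mathbf C/\Gamma'$. It has the required residues and has trace zero, so it defines the curve of the phase.

Two distinct points $z,z'$ of $\mathbf C/\Gamma'$ have the same image in $S$ exactly when $z-z'\in\Gamma$ and $Z_{\Gamma'}(z)=Z_{\Gamma'}(z')$. The slope $dk/dz$ is $n\wp_{\Gamma'}(z)$ plus a constant. So the two branches are tangent exactly when, in addition, $z'=-z$. We conclude that *the curve has tangent branches if and only if*
$$Z_{\Gamma'}(z)=0\quad\hbox{for some $z$ with }\ 2z\in\Gamma\setminus\Gamma'.\tag{5.2}$$
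The zeros of $Z$ are the critical points of the Green function of the torus, studied by Lin and Wang [18]. The singularities of these genus one curves at generic $\tau$ were studied in [19].

To solve (5.2), take
$$\Gamma'=\mathbf Z+(\tfrac12+is)\mathbf Z,\qquad \Gamma=\Gamma'+\tfrac1n\mathbf Z,\qquad z=\tfrac{n-1}{2n},$$
with $s>0$. Then $Z_{\Gamma'}(z)$ is real. For a lattice $\mathbf Z+\tau'\mathbf Z$ and a point $w=w_1+w_2\tau'$ with $w_1, w_2$ real and $0\le w_2<1$, the Fourier expansion of $\zeta$ gives
$$Z(w)=\pi\cot\pi w+2\pi iw_2+o(1)\qquad({\rm Im}\,\tau'\to\infty).$$
As $s\to\infty$, this gives $Z_{\Gamma'}(z)\to\pi\cot\pi z>0$. As $s\to0$, we apply it to the basis $-2is,\ \frac12+is$ and find
$$Z_{\Gamma'}(z)\sim\frac{\pi(1-4z)}{2s},$$
which is negative for $n\ge3$. So $Z_{\Gamma'}(z)$ vanishes at some $s$, and (D) is proved.

At such a coupling the phase sits at a critical point of Argyres–Douglas type [20], where the massless charges are not mutually local. The classification of the massive phases in [2], and the action of $SL(2,\mathbf Z)$ on them, are unaffected.
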